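\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\last}{\operatorname{end}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\attack}{\textsc{Attack}}

\title{Online Carpooling and Vector Balancing with Vanishing Recourse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In online vector balancing, $T$ vectors from the Euclidean unit ball of $\R^n$ arrive one at a time, and each must be given a sign so that the signed sum stays small in every coordinate. Online carpooling is the special case where the vectors are edges of a graph. Polylogarithmic discrepancy is achievable when the input is random or fixed in advance. An adversary who sees the signs can force discrepancy $\Omega(\sqrt T)$ for vectors and $\Omega(T^{1/3})$ for edges. The known remedy changes $O(\log T)$ earlier signs per arrival on average.

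\medskip
We show that it is enough to change a vanishing fraction of the signs. For every $L$, we give an efficient deterministic algorithm that changes at most \emph{one} sign in any $L$ consecutive rounds and keeps the discrepancy $O(L\log^{5/2}(nT))$ at all times. It also handles carpools of any size, and online rounding in general. The bound is optimal up to logarithmic factors: for large $L$, discrepancy $\Omega(L\log T)$ is unavoidable even for edges, once $n\ge T\ge L^4$. For algorithms that change $r\ge\log^2T$ signs per arrival on average, we show that the optimal discrepancy is $\Theta(\log T/\log r)$.

\medskip
The main step is a greedy rule that never changes a sign. Its discrepancy may be large, but a tiny perturbation of its coefficients always makes the discrepancy small. We then round these perturbations and carry them out one sign at a time.
\end{abstract}

\section{Introduction}\label{sec:intro}

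In the \emph{edge orientation} problem, edges on $n$ vertices arrive over $T$ rounds, and each must be oriented when it arrives. The \emph{discrepancy} of a vertex is its in-degree minus its out-degree, and we want all discrepancies to stay close to zero. Ajtai et al.~\cite{AANRSW} introduced this problem as the two-person case of \emph{carpooling}~\cite{FW}, in which a driver is chosen from each arriving group and everyone should drive about their fair share. It is also a special case of Spencer's \emph{vector balancing} game~\cite{Spencer}. There, vectors $v_t$ with $\|v_t\|_2\le1$ arrive, each receives a sign $\chi_t$, and the discrepancy at time $t$ is $\|\sum_{s\le t}\chi_sv_s\|_\infty$.

If the input may depend on the algorithm's past decisions, both problems have polynomial lower bounds. An adversary who always presents a unit vector orthogonal to the current sum forces discrepancy $\Omega(\sqrt T)$ in the plane. For edges the answer is $\Theta(\min\{T^{1/3},n\})$~\cite{AANRSW,BPSS}. These bounds apply to every deterministic algorithm. Progress has therefore come from weakening the adversary. Gupta, Krishnaswamy, Kumar and Singla~\cite{GKKS} obtained polylogarithmic discrepancy for edges drawn independently from a given graph, and Alweiss, Liu and Sawhney~\cite{ALS} obtained it for any sequence of vectors fixed in advance.

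The other way around the lower bounds is to keep the adaptive adversary and let the algorithm revise earlier decisions. We call each revision a \emph{flip}. Gupta, Gurunathan, Krishnaswamy, Kumar and Singla~\cite{GGKKS} showed that $O(\log T)$ flips per arrival, on average, give polylogarithmic discrepancy. Their algorithm repeatedly re-signs whole blocks of vectors offline. It may make more flips than there are arrivals, and a single round may cost $\Omega(T)$ flips. This leaves open whether the polynomial lower bounds survive when \emph{almost all} decisions are final.

We show that they do not. Our result holds in the following general setting, which we call \emph{online rounding}. In round $t$ the adversary presents $k$ \emph{options} $v_{t,1},\dots,v_{t,k}\in\R^n$ and a probability vector $p_t$ such that
\[
 \|v_{t,o}\|_2\le1\quad\text{for all }o,\qquad\text{and}\qquad \sum_o p_t(o)\,v_{t,o}=0 .
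\]
The algorithm selects one option. It may then make flips, each of which replaces the option selected for one round by another option of that round. Let $\bd^t$ be the sum of the selected options at the end of round $t$. The discrepancy is $\max_t\|\bd^t\|_\infty$. An algorithm is \emph{$L$-spaced} if it makes at most one flip in any $L$ consecutive rounds.

\begin{theorem}[Main Theorem]\label{thm:main}
For all integers $L\ge1$ and $T\ge2$, there is an efficient deterministic $L$-spaced algorithm for online rounding whose discrepancy on every input of length $T$ is
$O\big(L\cdot\log^{3/2}T\cdot\log(knT)\big)$.\footnote{Efficient means polynomial time in the real-RAM model with exponentials and logarithms. If $T$ is unknown, run fresh copies with horizons $2^{2^i}$ for $i=0,1,\dots$ in turn. Their bounds grow geometrically, and no copy flips during its first $L$ rounds.}
\end{theorem}

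For example, one flip every $\log T$ rounds gives polylogarithmic discrepancy, and then a $1-o(1)$ fraction of the decisions are never revisited. The theorem covers the following problems.
\begin{itemize}
\item \emph{Vector balancing.} Take the options $\pm v_t$ with equal probabilities. The discrepancy is $O(L\log^{5/2}(nT))$.
\item \emph{Carpools of any size.} For a group $G$, take the options $\be_i-\mathbf 1_G/|G|$ for $i\in G$, with equal probabilities. Everyone stays within $O(L\log^{5/2}(nT))$ of their fair share.
\item \emph{Online envy minimization}~\cite{BKPP}. An arriving item has value $a_i\in[0,1]$ to agent $i\in[k]$. Giving it to agent $o$ adds $a_i(\mathbf 1[o=j]-\mathbf 1[o=i])$ to the envy of $i$ for $j$. These vectors have norm at most $\sqrt{2k}$ and average to zero. So reallocating one item every $L$ rounds keeps the envy $O(L\sqrt k\log^{5/2}(kT))$.
\end{itemize}

The linear dependence on $L$ is necessary, and so is one logarithmic factor. This holds already for edges.

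\begin{theorem}[Lower Bounds for Edges]\label{thm:lb-edges}
Consider edge orientation on $n\ge2$ vertices against an adaptive adversary.
\begin{enumerate}
\item[(a)] If $L\ge32$, $n\ge L$ and $T\ge L^3$, then every $L$-spaced algorithm can be forced to discrepancy at least $\frac{L}{512}\log_2\min\{n/L,\,T/L^3\}$.
\item[(b)] Every algorithm that makes at most $T/L$ flips in total can be forced to discrepancy $\Omega(\min\{L,n,T^{1/3}\})$.
\end{enumerate}
\end{theorem}

When $n=T\ge L^4$, Theorems~\ref{thm:main} and~\ref{thm:lb-edges}(a) differ by a factor $\log^{3/2}T$. We do not close this gap. For algorithms with many flips, we determine the trade-off up to constants.

\begin{theorem}[Large Recourse]\label{thm:large}
Consider vector balancing in dimension $n=T$, where $T$ is sufficiently large, and let $1\le r\le T$. There is a randomized adaptive adversary against which every algorithm, with probability at least $1/2$, either makes more than $rT$ flips or has discrepancy
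\[
 \Omega\Big(\frac{\log T}{\log(r\log T)}\Big).
\]
If $r\ge\log_2^2T$, then an efficient deterministic algorithm achieves discrepancy $O(\log T/\log r)$ with at most $rT$ flips, in every dimension.
\end{theorem}

Offline, the discrepancy of unit vectors is bounded by a constant, by the recent proof of the Koml\'os conjecture (Theorem~\ref{thm:komlos} below). Theorem~\ref{thm:large} shows that maintaining a constant bound under arrivals takes $T^{\Omega(1)}$ flips per arrival.

\subsection{Our Techniques}

Think of the case of signs. An adaptive adversary can make the signed sum large, so we aim for a sum that is cheap to repair. Suppose we could find numbers $|z_s|\le\delta$ such that $\sum_s(\chi_s-z_s)v_s$ is small. Dividing by $1+\delta$ gives a fractional signing close to $\chi$, and this can be rounded by flipping about a $\delta$ fraction of the signs.

We construct $z$ by a linear rule. The error $\chi_tv_t$ of a new arrival is passed backwards through the earlier arrivals. When an error $x$ reaches $v_s$, the coefficient $z_s$ grows by $\ip{v_s}{x}/K$, and the remainder $x-\ip{v_s}{x}v_s/K$ moves on. Here $K$ is roughly $1/\delta^2$. This rule has two useful properties. First, it looks only into the past, so the effect of $\chi_t$ on all the coefficients is known before $\chi_t$ is chosen. Second, however long the sequence is, the squared increments of each $z_s$ sum to at most $1/K$, and those of each coordinate of the leftover error sum to at most $K$. Spencer's adversary needs unbounded sums of squares, and here they are bounded. A greedy rule with an exponential potential therefore keeps all these quantities small.

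The coefficients $z$ change in every round, and we cannot afford to follow them. We instead repair dyadic blocks of rounds, replacing the repairs of two sibling blocks by the repair of their union. Each of the $\log T$ block lengths costs $O(\delta)$ flips per round, so we take $\delta\approx1/(L\log T)$. To space the flips out, we perform each replacement gradually, in an order that keeps the sum near the segment between its old and new values. Algorithm~\ref{alg:main} gives the outline.

\begin{algorithm}[ht]
\caption{\textsc{GreedyAndRepair}$(L,T)$}\label{alg:main}
\begin{algorithmic}[1]
\For{each round $t$}
\State select the option $c_t$ that minimizes the potential $\Phi_t$ of \S\ref{sec:potential}.
\For{each long dyadic block $I$ that ends at $t$}
\State compute the fractional repair $u^I$ (\S\ref{sec:repair}) and round it to a selection $y^I$ (\S\ref{sec:schedule-proof}).
\State list, in a balanced order, the flips that turn the selections of the halves of $I$ into $y^I$.
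\EndFor
\State if round $t$ is reserved for a block with flips left on its list, perform the next one.
\EndFor
\end{algorithmic}
\end{algorithm}

Both logarithmic lower bounds are tournaments. The adversary spreads out the values on a set of coordinates, keeps the larger ones, and repeats. An algorithm that can save up its flips could spend them on the few survivors. To prevent this in Theorem~\ref{thm:large}, we use dense random vectors, so that an old flip barely affects a small set, and we reuse the survivors often enough that every stage contains the same number of arrivals.

\subsection{Related Work}

Against an oblivious adversary, Kulkarni, Reis and Rothvoss~\cite{KRR} proved that the optimal discrepancy for vectors is $\Theta(\sqrt{\log T})$. For edges the optimal order is $(\log T)^{1/3}$. Bansal, Prabhu, Singla and Sundaram~\cite{BPSS} obtained this upper bound for $O(n)$ random arrivals from a regular graph, and Lei~\cite{Lei} obtained it for oblivious sequences.

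The closest work to ours is~\cite{GGKKS}. Its Corollary~6.3 gives discrepancy $O(\sqrt{\log n}\,\log T)$ for adaptive arrivals with $O(\log T)$ amortized flips. With the Koml\'os theorem as the offline subroutine, the same method gives discrepancy $O(\log T)$; see Akbas and Sra~\cite[Appendix~A.2]{AS}. Theorem~\ref{thm:large} shows that this is within a factor $O(\log\log T)$ of optimal for that number of flips. Both papers also treat deletions, which we do not. Worst-case bounds on recourse are proposed as a direction in~\cite[Section~6]{GGKKS}, and Theorem~\ref{thm:main} provides such a bound for arrivals.

Several of our ingredients are known. The contraction $x\mapsto x-\ip vxv/K$ is the expected step of the self-balancing walk~\cite{ALS}. There it acts forwards in time and biases future signs, whereas we apply it backwards to past coefficients. Exponential potentials for online balancing go back to Spencer~\cite{Spencer}, and the variance correction is the one behind Freedman's inequality~\cite{Freedman}. Dyadic rebuilding is used in~\cite{GGKKS}; it and its gradual version are standard in data structures~\cite{BS,OvL}. Lemma~\ref{lem:round} is the bit-by-bit rounding of Lov\'asz, Spencer and Vesztergombi~\cite{LSV}, and Lemma~\ref{lem:order} is a standard recursive halving argument. Requesting an edge between two vertices of equal discrepancy, as we do in \S\ref{sec:lb-edges}, is the idea of Ajtai et al.~\cite{AANRSW}.

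\subsection{Notation}

Throughout, $J:=\lceil\log_2T\rceil$, and $\be_i$ is the $i$-th standard basis vector.

\begin{defn}[Blocks]
A \emph{block} is a set of rounds $I=\{a2^j+1,\dots,(a+1)2^j\}\subseteq[T]$, with integers $a,j\ge0$. Its last round is $\last(I)$. If $j\ge1$, it is the \emph{parent} of its two \emph{halves}.
\end{defn}

\begin{defn}[Recent Families]
A family $\cA$ of pairwise disjoint blocks is \emph{recent} if there is a round $t\in[T]$ such that $t-5|I|\le\last(I)\le t$ for all $I\in\cA$.
\end{defn}

For a given $t$, at most six blocks of each length qualify. So a recent family has at most $6(J+1)\le12J$ members, and there are at most $T\cdot2^{6(J+1)}\le T(4T)^6$ recent families.

We use the following offline result as a black box.

\begin{theorem}[Guo, Fang and Lu~{\cite[Theorem~1.1]{GFL}}]\label{thm:komlos}
There are an absolute constant $C_0$ and an efficient deterministic algorithm that, given vectors $w_1,\dots,w_m$ of Euclidean norm at most $1$, finds signs $\chi_i$ with $\|\sum_i\chi_iw_i\|_\infty\le C_0$.
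\end{theorem}

\section{A Greedy Algorithm that is Cheap to Repair}\label{sec:greedy}

This section describes how the option of each round is first chosen. No flips are made yet.

\begin{defn}[Repair]
Let $c_s$ be the option first chosen in round $s$. A \emph{$\delta$-repair} of a block $I$ assigns to each $s\in I$ a probability vector $u^I_s$ on the options of round $s$, with $u^I_s(c_s)\ge1-\delta$. Its \emph{sum} is
\[
 \mu_I:=\sum_{s\in I}\sum_o u^I_s(o)\,v_{s,o}.
\]
\end{defn}

\begin{theorem}\label{thm:greedy}
For every $\delta\in(0,1]$, there is an efficient deterministic algorithm that chooses $c_t$ in round $t$, and outputs a $\delta$-repair of each block $I$ in round $\last(I)$, such that every recent family $\cA$ satisfies
\[
 \Big\|\sum_{I\in\cA}\mu_I\Big\|_\infty=O\Big(\frac{\sqrt J\,\log(knT)}{\delta}\Big).
\]
\end{theorem}

\subsection{Setting Up the Proof}

Set
\[
 N:=2kT+2nT(4T)^6,\qquad \lambda:=\ln N,\qquad K:=4\lambda/\delta^2 .
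\]
Then $\lambda=O(\log(knT))$ and $K\ge1$. For each round $t$, define
\[
 \Sigma_t:=\sum_o p_t(o)\,v_{t,o}v_{t,o}^\top,\qquad M_t:=\mathrm{Id}-\Sigma_t/K,\qquad \xi_t:=v_{t,c_t}.
\]
Since $0\preceq\Sigma_t\preceq\mathrm{Id}$, each $M_t$ is a symmetric contraction.

\begin{defn}[Backward Error]
For $0\le s\le t$, let
\[
 X_{s,t}:=\sum_{\tau=s+1}^{t}M_{s+1}M_{s+2}\cdots M_{\tau-1}\,\xi_\tau ,
\]
where an empty product is the identity. Put $X_{s,t}:=0$ for $t<s$.
\end{defn}

This is what remains of the errors of rounds $s+1,\dots,t$ when they reach round $s$. For $1\le s\le t$ we have $X_{s-1,t}=\xi_s+M_sX_{s,t}$, that is,
\begin{equation}\label{eq:recur}
 X_{s-1,t}-X_{s,t}=\xi_s-\Sigma_sX_{s,t}/K .
\end{equation}
The next claim bounds the total variance of $X_{s,t}$ in any fixed direction, independently of $t$.

\begin{claim}\label{cl:energy}
Fix $s\ge0$ and $w$ with $\|w\|_2\le1$. For $t>s$ let $w_t:=M_{t-1}\cdots M_{s+1}w$. Then $\|w_t\|_2\le1$,
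\[
 \ip{w}{X_{s,t}-X_{s,t-1}}=\ip{w_t}{\xi_t},\qquad\text{and}\qquad\sum_{t>s}w_t^\top\Sigma_tw_t\le K .
\]
\end{claim}
\begin{proof}
The first two statements hold because the matrices $M_t$ are symmetric contractions. For the last, $\Sigma_t^2\preceq\Sigma_t$ and $K\ge1$ give
\[
 \|w_{t+1}\|_2^2=\|w_t\|_2^2-\frac2K\,w_t^\top\Sigma_tw_t+\frac1{K^2}\,w_t^\top\Sigma_t^2w_t\le\|w_t\|_2^2-\frac1K\,w_t^\top\Sigma_tw_t .
\]
Summing over $t$ finishes the proof.
\end{proof}

We keep track of two kinds of scalar processes $S_t$, which we call \emph{tests}. Each has a parameter $\theta\in(0,1]$.
\begin{itemize}
\item For each round $s$, option $o$ and sign, the \emph{coefficient test} is $S_t=\pm\ip{v_{s,o}}{X_{s,t}}$, with $\theta=\delta/2$.
\item For each recent family $\cA$, coordinate $i$ and sign, the \emph{error test} is
\[
 S_t=\pm\sum_{I\in\cA}\ip{\be_i}{X_{\min(I)-1,\;\min\{t,\last(I)\}}},\qquad\text{with }\theta=\delta/\sqrt J .
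\]
\end{itemize}
There are at most $N$ tests. By Claim~\ref{cl:energy}, and because the blocks of $\cA$ are disjoint, each test satisfies $S_0=0$ and $S_t-S_{t-1}=\ip{w_t}{\xi_t}$ for a vector $w_t$ of norm at most $1$. This vector is determined before round $t$. (For a coefficient test it is zero when $t\le s$.) Define the \emph{variance} of the test by
\[
 V_t:=\sum_{\tau\le t}w_\tau^\top\Sigma_\tau w_\tau .
\]
Claim~\ref{cl:energy} gives $V_t\le K$ for coefficient tests and $V_t\le12JK$ for error tests.

\subsection{One-Step Change in Potential}\label{sec:potential}

The algorithm chooses $c_t$ to minimize
\[
 \Phi_t:=\sum_{\text{tests}}\exp\big(\theta S_t-\theta^2V_t\big).
\]
There are polynomially many tests, so this is efficient.

\begin{lemma}\label{lem:potential}
On every input, $\Phi_t\le\Phi_{t-1}$ for all $t$. Consequently,
\begin{enumerate}
\item[(a)] $|\ip{v_{s,o}}{X_{s,t}}|\le\delta K$ for all $s,o,t$, and
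\item[(b)] $\big\|\sum_{I\in\cA}X_{\min(I)-1,\,\last(I)}\big\|_\infty\le49\sqrt J\,\lambda/\delta$ for every recent family $\cA$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix the history and the options of round $t$, and suppose $c_t$ were drawn from $p_t$. For any test, $Z:=\theta\ip{w_t}{\xi_t}$ satisfies $|Z|\le1$, $\E Z=0$ and $\E Z^2=\theta^2(V_t-V_{t-1})$. Using $e^z\le1+z+z^2$ for $|z|\le1$, we get
\[
 \E\,e^Z\le\exp\big(\theta^2(V_t-V_{t-1})\big).
\]
Since $V_t$ does not depend on $c_t$, it follows that $\E\,\Phi_t\le\Phi_{t-1}$. The minimizing option does at least as well.

Hence $\Phi_t\le\Phi_0\le e^\lambda$, and every test obeys $S_t\le\theta V_t+\lambda/\theta$. For a coefficient test this is at most $\delta K/2+2\lambda/\delta=\delta K$. For an error test it is at most $12\sqrt J\,\delta K+\sqrt J\lambda/\delta=49\sqrt J\lambda/\delta$.
\end{proof}

\subsection{Constructing the Repairs}\label{sec:repair}

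\begin{proof}[Proof of Theorem~\ref{thm:greedy}]
Let $I=\{a,\dots,b\}$ be a block. In round $b$, define for each $s\in I$ and each option $o$
\[
 u^I_s(o):=\frac1{1+\delta}\left(\mathbf 1[o=c_s]+p_s(o)\Big(\delta-\frac{\ip{v_{s,o}}{X_{s,b}}}{K}\Big)\right).
\]
By Lemma~\ref{lem:potential}(a), the factor multiplying $p_s(o)$ is nonnegative. So $u^I_s\ge0$, and $u^I_s(c_s)\ge1/(1+\delta)\ge1-\delta$. Since $\sum_op_s(o)v_{s,o}=0$, the entries of $u^I_s$ add up to $1$. Thus $u^I$ is a $\delta$-repair. The same identity, together with~\eqref{eq:recur}, gives
\[
 (1+\delta)\sum_ou^I_s(o)\,v_{s,o}=\xi_s-\Sigma_sX_{s,b}/K=X_{s-1,b}-X_{s,b}.
\]
Summing over $s\in I$ and using $X_{b,b}=0$, we obtain $\mu_I=X_{a-1,b}/(1+\delta)$. The theorem now follows from Lemma~\ref{lem:potential}(b).
\end{proof}

\subsection{Putting it Together}

It remains to turn the fractional repairs into well-spaced flips. Let $P$ be the smallest power of two with $P\ge LJ$. We prove the following in \S\ref{sec:schedule}.

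\begin{theorem}[Scheduling the Repairs]\label{thm:schedule}
Let $\delta=1/(8P)$. Suppose the first choices $c_t$ are given online, and a $\delta$-repair of each block $I$ is given in round $\last(I)$. Then there is an efficient deterministic $L$-spaced way of making flips such that each $\bd^t$ lies within $\ell_\infty$-distance $O(P+J^2)$ of the convex hull of
\[
 \Big\{\sum_{I\in\cA}\mu_I\ :\ \cA\text{ is a recent family}\Big\}.
\]
\end{theorem}

Run the algorithm of Theorem~\ref{thm:greedy} with $\delta=1/(8P)$, and pass its output to Theorem~\ref{thm:schedule}. The greedy rule uses only the first choices, so the flips do not affect its guarantee. Since $P\le2LJ$, the discrepancy is
\[
 O\big(P\sqrt J\log(knT)+P+J^2\big)=O\big(L\log^{3/2}T\cdot\log(knT)\big).
\]
This proves Theorem~\ref{thm:main}.

\section{Scheduling the Repairs}\label{sec:schedule}

\subsection{Two Offline Lemmas}

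The first lemma rounds a repair without changing many options.

\begin{lemma}[Rounding]\label{lem:round}
Let $C_1:=3C_0+2$. Given a $\delta$-repair of $I$, we can efficiently find options $(y_s)_{s\in I}$ such that
\[
 \Big\|\sum_{s\in I}v_{s,y_s}-\mu_I\Big\|_\infty\le C_1\qquad\text{and}\qquad|\{s:y_s\ne c_s\}|\le\delta|I|+C_1 .
\]
\end{lemma}
\begin{proof}
Append the coordinate $\mathbf 1[o\ne c_s]$ to $v_{s,o}$. The extended vectors have norm at most $\sqrt2$, and the new coordinate of their $u^I$-weighted sum is at most $\delta|I|$. So it suffices to round the extended vectors with $\ell_\infty$-error at most $C_1$.

First replace each $u^I_s$ by a nearby probability vector whose entries are multiples of $2^{-b}$. With $b=O(\log(2k|I|))$, this changes the weighted sum by at most $2$. Then do the following for $j=b,b-1,\dots,1$. For each $s$, the number of options whose probability is an odd multiple of $2^{-j}$ is even; pair them up. The difference of the two vectors in a pair has norm at most $2\sqrt2<3$. Sign all these differences by Theorem~\ref{thm:komlos}, and within each pair move probability $2^{-j}$ in the direction given by its sign. All probabilities become nonnegative multiples of $2^{-(j-1)}$, and the weighted sum changes by at most $3C_02^{-j}$.

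At the end each probability vector is concentrated on one option, and the total error is at most $2+3C_0$.
\end{proof}

The second lemma tells us in which order to make a list of flips.

\begin{lemma}[Ordering]\label{lem:order}
Vectors $w_1,\dots,w_m$ of Euclidean norm at most $2$, with sum $w$, can be efficiently ordered so that every prefix sum lies within $\ell_\infty$-distance $O(\log(m+1))$ of the segment $\{\alpha w:0\le\alpha\le1\}$.
\end{lemma}
\begin{proof}
If $m\le6C_0$, any order works. Otherwise, append a coordinate $1$ to each vector and apply Theorem~\ref{thm:komlos}. The signs split the vectors into two parts whose sizes differ by at most $3C_0$, so each part has at most $3m/4$ vectors. The sums of the parts are $w/2+z$ and $w/2-z$, where $\|z\|_\infty\le2C_0$.

Order each part recursively, and list the first part before the second. Every point of the segment from $0$ to $w/2+z$, and of the segment from $w/2+z$ to $w$, is within $\|z\|_\infty$ of the segment from $0$ to $w$. So each of the $O(\log m)$ levels of recursion adds at most $2C_0$ to the error.
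\end{proof}

\subsection{Proof of Theorem~\ref{thm:schedule}}\label{sec:schedule-proof}

Call a block \emph{long} if $|I|\ge12C_1P$, and \emph{short} otherwise. For a long block, let $y^I$ be the selection given by Lemma~\ref{lem:round}. For a short block, let $y^I$ consist of the first choices. Write $E_I:=\sum_{s\in I}v_{s,y^I_s}$.

Let $I$ be a long block with halves $I'$ and $I''$. Comparing all three selections with the first choices, we see that the number of rounds in which $y^I$ differs from $(y^{I'},y^{I''})$ is at most
\begin{equation}\label{eq:count}
 2\delta|I|+3C_1\le\frac{|I|}{4P}+\frac{|I|}{4P}=\frac{|I|}{2P}.
\end{equation}
Each of these flips changes the sum by a vector of norm at most $2$. Order them by Lemma~\ref{lem:order}.

The \emph{window} of $I$ is the set of rounds $t$ with $\last(I)+|I|/2<t\le\last(I)+|I|$. If $|I|=2^j$, we \emph{reserve} for $I$ the rounds of its window that are congruent to $jL$ modulo $P$. We perform one flip from the list of $I$ in each reserved round, until the list or the input ends.

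\begin{claim}\label{cl:valid}
This schedule is $L$-spaced. When the window of $I$ opens, the options selected on $I$ are $(y^{I'},y^{I''})$. During the window they are changed only by the flips of $I$, and when it closes they are $y^I$.
\end{claim}
\begin{proof}
Since $JL\le P$, the residues $L,2L,\dots,JL$ are distinct modulo $P$, and any two rounds with such residues are at least $L$ apart. Blocks of the same length have disjoint windows. So the schedule is $L$-spaced.

The window of $I$ has length $|I|/2$, which is a multiple of $P$. It therefore contains $|I|/(2P)$ reserved rounds, which is enough by~\eqref{eq:count}. Finally, the window of a long half of $I$ closes by round $\last(I)+|I|/2$, before that of $I$ opens. The remaining statements follow by induction on $|I|$.
\end{proof}

Now fix a round $t$. Say that a long block has \emph{started} if $t>\last(I)+|I|/2$. Let $\mathcal M$ be the family of started blocks that are maximal under inclusion. These blocks are pairwise disjoint.

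\begin{claim}\label{cl:cover}
The blocks of $\mathcal M$ cover all but $O(P)$ of the rounds in $[t]$, and at most two of them have any given length. Replacing any of them by their two halves gives a recent family.
\end{claim}
\begin{proof}
Let $b=O(P)$ be the smallest power of two that is at least $12C_1P$. Every round $s\le t-2b$ lies in a started block of length $b$, and hence in a block of $\mathcal M$.

Let $I\in\mathcal M$. The dyadic interval of length $2|I|$ containing $I$ ends by round $\last(I)+|I|$. Either it extends beyond $T$, or it is a block that has not started. In both cases $t\le\last(I)+2|I|$. Hence
\[
 t-2|I|\le\last(I)<t-|I|/2,
\]
which leaves at most two blocks of each length. A half $I'$ of $I$ satisfies $t\ge\last(I')\ge t-\tfrac52|I|=t-5|I'|$.
\end{proof}

By Claim~\ref{cl:valid} and Lemma~\ref{lem:order}, for each $I\in\mathcal M$ there is an $\alpha_I\in[0,1]$ such that the current sum over $I$ is within $O(J)$ of $\alpha_IE_I+(1-\alpha_I)(E_{I'}+E_{I''})$. By Claim~\ref{cl:cover}, the vector $\bd^t$ is therefore within $O(P+J^2)$ of
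\[
 \sum_{I\in\mathcal M}\Big(\alpha_IE_I+(1-\alpha_I)(E_{I'}+E_{I''})\Big)=\E_{\cA}\Big[\sum_{I\in\cA}E_I\Big].
\]
Here the random family $\cA$ keeps each $I\in\mathcal M$ with probability $\alpha_I$, and otherwise replaces it by its halves.

Every such $\cA$ is recent. It contains at most four short blocks, each with $\|E_I\|_\infty\le|I|=O(P)$, and deleting them leaves a recent family. Each of its $O(J)$ long blocks has $\|E_I-\mu_I\|_\infty\le C_1$. This proves Theorem~\ref{thm:schedule}. \qed

\section{Lower Bounds}\label{sec:lb}

Throughout this section, $d_a$ denotes coordinate $a$ of the current discrepancy vector.

\subsection{Proof of Theorem~\ref{thm:lb-edges}}\label{sec:lb-edges}

For a set $G$ of $h\ge2$ vertices, let
\[
 \Psi(G):=\sum_{\{a,b\}\subseteq G}|d_a-d_b| .
\]
We use three facts.
\begin{enumerate}
\item If $a,b\in G$ have $d_a=d_b$, then either orientation of a new edge $\{a,b\}$ raises $\Psi(G)$ by at least $2$. The term of this pair rises by $2$, and for every other $c\in G$ the quantity $|d_a-d_c|+|d_b-d_c|$ cannot fall, by convexity.
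\item A flip changes two discrepancies by $2$ each. So it lowers the sum of $\Psi$ over any disjoint sets of size $h$ by at most $4h$.
\item If the discrepancies in $G$ are distinct, then $\Psi(G)\ge(h^3-h)/6\ge h^3/8$, because they are integers.
\end{enumerate}

\paragraph{Part (a).} Let $h:=2\lfloor L/32\rfloor$, so that $h$ is even, $h\ge2$, and $L/32\le h\le L/16$.

\begin{claim}\label{cl:phase}
Let $S$ be a set of $m=gh$ vertices, where $g\ge16$, whose average discrepancy is $\mu$. Within $mh^2/4$ rounds, the adversary can produce a set of $m/2$ vertices whose average discrepancy is at least $\mu+h/16$.
\end{claim}
\begin{proof}
Split $S$ into $g$ groups of size $h$, and let $\Psi$ be the sum of $\Psi(G)$ over the groups. While $\Psi<gh^3/8$, some group contains two vertices of equal discrepancy, and the adversary requests an edge between them. After $\tau$ such rounds,
\[
 \Psi\ge2\tau-4h(\tau/L+1)\ge\tau-4h .
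\]
So the process stops within $gh^3/8+4h\le mh^2/4$ rounds.

The new edges do not change the total discrepancy of $S$, and each flip changes it by at most $2$. Hence the average over $S$ has dropped by at most
\[
 \frac2m\Big(\frac{mh^2}{4L}+1\Big)\le\frac h{32}+\frac2m\le\frac h{16}.
\]
For a group $G$, let $\Gamma(G)$ be the sum of its $h/2$ largest discrepancies minus the sum of its $h/2$ smallest. This equals the total distance of the discrepancies from their median, so $\Psi(G)\le h\,\Gamma(G)$ by the triangle inequality. Thus $\sum_G\Gamma(G)\ge mh/8$. The upper halves of the groups form a set of $m/2$ vertices whose average exceeds that of $S$ by $\frac1m\sum_G\Gamma(G)\ge h/8$.
\end{proof}

Let $q:=\lfloor\log_2\min\{n/L,T/L^3\}\rfloor$. Start with $16h2^q\le n$ vertices, and apply the claim $q+1$ times. This takes at most $8h^32^q\le T$ rounds, and ends with average discrepancy at least $(q+1)h/16\ge(q+1)L/512$.

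\paragraph{Part (b).} Let $h:=\lfloor\min\{L/4,n,T^{1/3}\}\rfloor$. We may assume $h\ge2$, since one edge forces discrepancy $1$. Fix a set $G$ of $h$ vertices, and keep requesting edges between vertices of $G$ with equal discrepancy. If this becomes impossible, then two discrepancies differ by at least $h-1$. Otherwise, after $T$ rounds we have $\Psi(G)\ge2T-4hT/L\ge h^3$, and two discrepancies differ by at least $2h$. \qed

\subsection{Proof of Theorem~\ref{thm:large}}

\paragraph{The upper bound.} This is the rebuilding scheme of~\cite{GGKKS} in base $B:=\lfloor\sqrt r\rfloor$. Let $q:=\lfloor\log_BT\rfloor+1$. In round $t$, write $t=\sum_{j<q}a_jB^j$ in base $B$, and cut $[t]$ into consecutive segments of lengths $a_{q-1}B^{q-1},\dots,a_0$. Whenever a new segment appears, sign it by Theorem~\ref{thm:komlos}. The discrepancy is at most $C_0q=O(\log T/\log r)$. The digit position of the segment containing a given vector never decreases, and the vector lies in fewer than $B$ different segments at each position. So it is flipped at most $Bq\le\sqrt r\log_2T\le r$ times.

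\paragraph{The adversary.} Put $\ell:=\ln T$, $\gamma:=2^{-20}$ and $\eta:=\gamma/64$. Let $R$ be the smallest multiple of $8$ with $\sqrt R\ge140\,r\ell^2/\eta$, and let $m_h:=R^{2h+3}$. Let $D$ be the largest integer with $m_D\le\sqrt T$. If $D<1$, the claimed bound is a constant, and presenting $\be_1$ suffices. Otherwise,
\[
 1\le D\le\ell\qquad\text{and}\qquad D=\Omega\big(\log T/\log(r\log T)\big).
\]

\begin{algorithm}[ht]
\caption{$\attack(S,h)$, for a set $S$ of $m=m_h$ coordinates}\label{alg:attack}
\begin{algorithmic}[1]
\State if $h=0$, return.
\State split $S$ into pairs $(a_i,b_i)$, for $i=1,\dots,m/2$.
\State present $m$ vectors $v_t=m^{-1/2}\sum_ig_{t,i}(\be_{a_i}-\be_{b_i})$, with independent uniform signs $g_{t,i}$.\label{line:vectors}
\For{$R/4$ iterations}
\State choose $m/R$ pairs uniformly at random among those not chosen before.
\State let $W$ contain, from each of these pairs, a coordinate where $d$ is currently largest.
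\For{$4R$ iterations}
\State choose a uniformly random $S'\subseteq W$ of size $|W|/R$, and run $\attack(S',h-1)$.
\EndFor
\EndFor
\end{algorithmic}
\end{algorithm}

A call to Algorithm~\ref{alg:attack} at height $h\ge1$ makes $R^2$ recursive calls, so by induction it presents $hm_h$ unit vectors in all. The adversary runs $\attack(\cdot,D)$ on $Q:=\lfloor T/(Dm_D)\rfloor$ disjoint sets in turn. It fills any remaining rounds with zero vectors, which we ignore.

We call all the sets $S$ and $W$ that occur \emph{regions}. Each has size at least $R^3$, and there are at most $T$ of them. The \emph{lifetime} of a region consists of the rounds of the corresponding call or iteration. A vector is \emph{old} for a region if it was presented before the region was created. Every vector presented during the lifetime of a region is supported on that region, and its coordinates sum to zero. Write $S_t$ for the support of $v_t$.

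\begin{claim}\label{cl:good}
With probability at least $1/2$, all of the following hold.
\begin{enumerate}
\item[(i)] If $v_t$ is old for a region $A$, then $|S_t\cap A|\le5|S_t|/R$.
\item[(ii)] For all vectors $s$ and $\sigma$ with entries in $\{0,\pm1\}$,
\[
 \sum_t\sigma_t\ip{v_t}{s}\le\sqrt R\,\sum_t|\sigma_t|\frac{|S_t\cap\supp s|}{|S_t|}+\frac{3\ell\,(\|s\|_1+\|\sigma\|_1)}{\sqrt R}.
\]
\item[(iii)] Consider a call with $h\ge1$, and let $x$ be the discrepancy vector when it begins. For every signing $y$ of the $m$ vectors of line~\ref{line:vectors}, the vector $\tilde x=x+\sum_ty_tv_t$ has $|\tilde x_{a_i}-\tilde x_{b_i}|\le\gamma$ for at most $m/8$ pairs.
\item[(iv)] As long as the discrepancy has not exceeded $\ell$, the following hold in every call, each up to an additive error $\eta$. The average of $x$ over the unchosen pairs equals its average over $S$. When $W$ is created, the average of $d$ over $W$ equals the average of $\max\{d_{a_i},d_{b_i}\}$ over the previously unchosen pairs. When $S'$ is created, the averages of $d$ over $S'$ and over $W$ are equal.
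\end{enumerate}
\end{claim}
\begin{proof}
We show that each item fails with probability $o(1)$. We use Hoeffding's inequality~\cite{Hoeffding}: the average of $\kappa$ values, sampled without replacement from a population lying in an interval of length $w$, exceeds its mean by $\epsilon$ with probability at most $\exp(-2\kappa\epsilon^2/w^2)$. Note that $R\ge\ell^4$.

(i) A top-level region is disjoint from the supports of its old vectors. Any other region is obtained by sampling at most a $4/R$ fraction of the available pairs or coordinates, since at least $m/4$ pairs are always unchosen. The number of sampled items that meet $S_t$ is hypergeometric. It can be written as a sum of at most $|S_t|$ draws without replacement, with mean at most $4|S_t|/R$. So it exceeds $5|S_t|/R$ with probability at most $\exp(-2|S_t|/R^2)\le e^{-2R}$. There are at most $T^2$ choices of $t$ and $A$.

(ii) Fix $s$ and $\sigma$. Conditioned on the past, the signs $g_{t,i}$ are independent, and $\sum_i(s_{a_i}-s_{b_i})^2\le2|S_t\cap\supp s|$. Hence
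\[
 \E\Big[\exp\big(\sqrt R\,\sigma_t\ip{v_t}{s}\big)\,\Big|\,\text{past}\Big]\le\exp\Big(R\,|\sigma_t|\frac{|S_t\cap\supp s|}{|S_t|}\Big).
\]
Let $\kappa:=\|s\|_1+\|\sigma\|_1$. By Markov's inequality for the resulting supermartingale, (ii) fails for this pair with probability at most $T^{-3\kappa}$. At most $(4T)^\kappa$ pairs have a given $\kappa\ge1$, and $\sum_{\kappa\ge1}(4/T^2)^\kappa=o(1)$.

(iii) Fix $x$ and $y$. The differences $\tilde x_{a_i}-\tilde x_{b_i}=x_{a_i}-x_{b_i}+\frac2{\sqrt m}\sum_ty_tg_{t,i}$ are independent across $i$. A sum of $m$ uniform signs takes each value with probability at most $1/\sqrt m$. So each difference lies in $[-\gamma,\gamma]$ with probability at most $(\gamma\sqrt m/2+1)/\sqrt m\le\gamma$. The probability that $m/8$ of them do so is at most $2^{m/2}\gamma^{m/8}=2^{-2m}$. Now take a union bound over the $2^m$ signings and the at most $T$ calls.

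(iv) Each statement compares a population in $[-\ell,\ell]$ with a uniform sample of size at least $R^3$, drawn after the population is determined. For the first statement, the sample is the set of pairs still unchosen at a given iteration. Each of these $O(T)$ comparisons fails with probability at most $2\exp(-R^3\eta^2/(2\ell^2))\le2e^{-R}$.
\end{proof}

Assume from now on that the conclusions of Claim~\ref{cl:good} hold and that the algorithm makes at most $rT$ flips. We may also assume that the discrepancy never exceeds $\ell$, since otherwise we are done. Set $f:=2rD$. We first show that old vectors are of little use inside a region.

\begin{claim}\label{cl:old}
Suppose at most $4f|A|$ flips are made during the lifetime of a region $A$. Then at every moment of that lifetime, the flips of old vectors made since its creation have changed the restriction of $d$ to $A$ by at most $\eta|A|$ in $\ell_1$-norm.
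\end{claim}
\begin{proof}
The change is $2\sum_t\sigma_tv_t$, where $\sigma$ has entries in $\{0,\pm1\}$, is supported on old vectors, and has $\|\sigma\|_1\le4f|A|$. Let $s$ be the sign pattern of this change on $A$. By (i) and (ii), the $\ell_1$-norm on $A$ is at most
\[
 2\Big(\sqrt R\cdot4f|A|\cdot\frac5R+\frac{3\ell\cdot5f|A|}{\sqrt R}\Big)\le\frac{70f\ell\,|A|}{\sqrt R}\le\frac{140\,r\ell^2|A|}{\sqrt R}\le\eta|A| .\qedhere
\]
\end{proof}

Say that a call on $S$ is \emph{light} if at most $f|S|$ flips are made during it. Its \emph{value} is the average of $d$ over $S$ when it begins.

\begin{claim}\label{cl:descend}
A light call of height $h\ge1$ and value $\mu$ makes a light recursive call of value at least $\mu+\gamma/8$.
\end{claim}
\begin{proof}
Let $m=|S|$. By averaging, one of the $R/4$ sets $W$ sees at most $4fm/R=4f|W|$ flips during its lifetime. One of its $4R$ subsets $S'$ then sees at most $f|W|/R=f|S'|$ flips, so the call on $S'$ is light.

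Consider the moment just before $W$ is created, and let $U$ be the set of unchosen pairs. Then $|U|\ge m/4$. The vectors of earlier recursive calls vanish on these pairs. So on them $d$ equals $\tilde x$ plus the effect of flipping vectors that are old for $S$, where $\tilde x$ is as in (iii) for the current signs. Moreover,
\[
 \max\{\tilde x_{a_i},\tilde x_{b_i}\}=\frac{x_{a_i}+x_{b_i}}2+\frac{|\tilde x_{a_i}-\tilde x_{b_i}|}2 .
\]
By (iv), the first term has average at least $\mu-\eta$ over $U$. By (iii), at least half of the pairs in $U$ have $|\tilde x_{a_i}-\tilde x_{b_i}|>\gamma$, so the second term has average at least $\gamma/4$. By Claim~\ref{cl:old} applied to $S$, the old flips lower the average by at most $\eta m/|U|\le4\eta$. So $\max\{d_{a_i},d_{b_i}\}$ has average at least $\mu+\gamma/4-5\eta$ over $U$.

By (iv), the average of $d$ over $W$ starts at $\mu+\gamma/4-6\eta$ or more. Vectors presented during the lifetime of $W$ do not affect this average, whatever their signs. By Claim~\ref{cl:old} applied to $W$, flips of the other vectors lower it by at most $\eta$. Passing to $S'$ loses at most another $\eta$, by (iv). So the call on $S'$ has value at least $\mu+\gamma/4-8\eta=\mu+\gamma/8$.
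\end{proof}

One of the $Q$ top-level calls sees at most $rT/Q\le2rDm_D=fm_D$ flips. This call is light and has value $0$. Applying Claim~\ref{cl:descend} $D$ times gives a call of value at least $\gamma D/8$. When that call begins, some coordinate of the discrepancy vector is at least $\gamma D/8=\Omega(\log T/\log(r\log T))$. This proves Theorem~\ref{thm:large}. \qed

\end{document}
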